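\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Eigenvalue Counting for the Gabor Transform\\ without Trace Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\maketitle

\begin{abstract}
A window and a region of phase space determine a concentration operator,
whose eigenvalues measure how well the Gabor transform of a signal can be
confined to the region. A theorem of Ramanathan and Topiwala says that, as
the region is dilated, the number of eigenvalues above a fixed level in
$(0,1)$ grows like its area. The usual proof compares the trace of the
operator with the trace of its square. Here the theorem is proved without
either trace, for every square integrable window and every region of finite
positive area. Markov's inequality compares the summed spectrograms of the
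eigenfunctions being counted with the indicator function of the region,
point by point, and the theorem follows on integrating. The linear bound on
the plunge region is also obtained, with no decay hypothesis on the window.
\end{abstract}

\section{Introduction}

Each point $z=(\tau,\sigma)$ of the phase plane acts on $L^2({\bf R})$
through the unitary operator
\[
\rho(z)f(t)=e^{\pi i\tau\sigma}e^{2\pi i\sigma t}f(t+\tau),
\]
and $\rho(z)\rho(u)$ differs from $\rho(z+u)$ by a scalar of modulus one.
Given a window $\phi\in L^2({\bf R})$, write $\phi_z=\rho(z)\phi$. The Gabor
transform of a signal $f$ is
\[
{\cal S}_\phi f(z)=\langle f,\phi_z\rangle ,
\]
and $|{\cal S}_\phi f|^2$ is its spectrogram. We need two standard
properties of this transform \cite{Folland}.

\begin{proposition}
For $f,\phi\in L^2({\bf R})$ and $z,u\in{\bf R}^2$,
\begin{enumerate}
\item $\|{\cal S}_\phi f\|_{L^2({\bf R}^2)}=\|f\|\,\|\phi\|$,
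\item $|{\cal S}_\phi\phi_z(z+u)|=|{\cal S}_\phi\phi(u)|$.
\end{enumerate}
\label{prop:basic}
\end{proposition}
\noindent{\sc Proof:} Up to a phase, ${\cal S}_\phi f(\tau,\cdot)$ is the
Fourier transform of $f(t)\overline{\phi(t+\tau)}$. Plancherel's theorem and
an integration in $\tau$ give the first item. Both sides of the second equal
$|\langle\rho(z)\phi,\rho(z)\rho(u)\phi\rangle|$. $\Box$

\medskip
From now on $\|\phi\|=1$, so that $\Theta=|{\cal S}_\phi\phi|^2$ has
integral one. Let $\Omega\subset{\bf R}^2$ be a measurable set of finite
area $|\Omega|$, with indicator function $\chi_\Omega$, and let $Tf$ be the
restriction of ${\cal S}_\phi f$ to $\Omega$. The concentration operator of
Daubechies \cite{Daubechies} is ${\cal C}_\Omega=T^*T$. Thus
\[
\langle{\cal C}_\Omega f,f\rangle=\int_\Omega|{\cal S}_\phi f(z)|^2\,dz
\le\|f\|^2 .
\]
If $f_j\to0$ weakly, then $Tf_j\to0$ pointwise and boundedly, and so in
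$L^2(\Omega)$. Hence $T$ is compact, and $L^2({\bf R})$ has an orthonormal
basis $\{\psi_k\}$ with
\[
{\cal C}_\Omega\psi_k=\lambda_k\psi_k,\qquad 0\le\lambda_k\le1 .
\]

Our subject is the counting function
\[
n(\lambda,\Omega)={\rm card}\{k:\lambda_k\ge\lambda\}
\]
on the dilates $\Omega_r=\{rz:z\in\Omega\}$. The main theorem of Ramanathan
and Topiwala \cite[Theorem 1]{RT} identifies its rate of growth with that of
the area. Sections 2 and 3 give a short, complete proof. Section 4, on which
that proof does not depend, treats their second theorem, about the
eigenvalues that stay away from $0$ and $1$.

\section{A Partition of Unity on Phase Space}

The eigenfunctions will be counted by means of their spectrograms
\[
p_k(z)=|{\cal S}_\phi\psi_k(z)|^2=|\langle\phi_z,\psi_k\rangle|^2 .
\]
We also use the energy that the shifted window $\phi_z$ has in $\Omega$. By
the second item of proposition~\ref{prop:basic}, this is a local average of
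$\chi_\Omega$:
\begin{equation}
m(z)=\langle{\cal C}_\Omega\phi_z,\phi_z\rangle
=\int\chi_\Omega(z+u)\,\Theta(u)\,du .
\label{eqn:average}
\end{equation}
The identities below are known; compare \cite[Sections 2 and 4]{AGR}.

\begin{proposition}
Each $p_k$ has integral one, and for every $z\in{\bf R}^2$,
\[
\sum_k p_k(z)=1,\qquad \sum_k\lambda_k\,p_k(z)=m(z).
\]
\label{prop:partition}
\end{proposition}
\noindent{\sc Proof:} The integral is given by
proposition~\ref{prop:basic}. The two sums are the expansions of
$\langle\phi_z,\phi_z\rangle$ and
$\langle{\cal C}_\Omega\phi_z,\phi_z\rangle$ in the basis $\{\psi_k\}$.
$\Box$

\section{Asymptotics of the Eigenvalues}

The established proof of the next theorem follows Landau
\cite{Landau,Landau2}. In its streamlined form
\cite[Lemmas 2.1 and 3.3]{AGR}, which is based on \cite{FN}, one evaluates
$\sum\lambda_k$, evaluates $\sum\lambda_k^2$, bounds the error in the count
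by a multiple of their difference, and passes to the limit. We keep the
passage to the limit. The other three steps are replaced by a linear
inequality at a single point of the plane.

\begin{theorem}
Let $\phi\in L^2({\bf R})$ have norm one, let $\Omega$ be measurable with
$0<|\Omega|<\infty$, and let $0<\lambda<1$. Then
\[
\lim_{r\to\infty}\frac{n(\lambda,\Omega_r)}{|\Omega_r|}=1 .
\]
\label{thm:main}
\end{theorem}

This contains the statement in \cite{RT}, which concerns the lower limit and
bounded $\Omega$. The full limit is also known, by the work of Feichtinger
and Nowak \cite{FN}.

The idea is to compare $\chi_\Omega$, whose integral is $|\Omega|$, with
\[
A(z)=\sum_{\lambda_k\ge\lambda}p_k(z),
\]
whose integral is $n(\lambda,\Omega)$. For fixed $z$, the weights $p_k(z)$
are a probability distribution on the eigenvalues, with mean $m(z)$. A
distribution on $[0,1]$ whose mean is near an endpoint must be concentrated
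near that endpoint. This is why no second moment is needed.

\begin{lemma}
Let $\delta=\min(\lambda,1-\lambda)$. For every $z\in{\bf R}^2$,
\[
\delta\,|A(z)-\chi_\Omega(z)|\le|m(z)-\chi_\Omega(z)| .
\]
\label{lem:markov}
\end{lemma}
\noindent{\sc Proof:} Use proposition~\ref{prop:partition} and discard
nonnegative terms:
\begin{align*}
m(z)&=\sum_k\lambda_k\,p_k(z)\ \ge\ \lambda A(z)\ \ge\ 0,\\
1-m(z)&=\sum_k(1-\lambda_k)\,p_k(z)\ \ge\ (1-\lambda)(1-A(z))\ \ge\ 0 .
\end{align*}
The first line gives the claim for $z\notin\Omega$, and the second gives it
for $z\in\Omega$. $\Box$

\medskip
\noindent{\sc Proof of Theorem~\ref{thm:main}:} Put
$\omega_\Omega(u)=\int|\chi_\Omega(z+u)-\chi_\Omega(z)|\,dz$. Integrate
lemma~\ref{lem:markov} over the plane, using equation~\ref{eqn:average} and
$\int\Theta=1$:
\begin{equation}
\bigl|\,n(\lambda,\Omega)-|\Omega|\,\bigr|
\le\|A-\chi_\Omega\|_1
\le\frac1\delta\,\|m-\chi_\Omega\|_1
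\le\frac1\delta\int\omega_\Omega(u)\,\Theta(u)\,du .
\label{eqn:count}
\end{equation}
Apply this to $\Omega_r$. Since $|\Omega_r|=r^2|\Omega|$ and
$\omega_{\Omega_r}(u)=r^2\omega_\Omega(u/r)$,
\[
\left|\frac{n(\lambda,\Omega_r)}{|\Omega_r|}-1\right|
\le\frac1{\delta|\Omega|}\int\omega_\Omega(u/r)\,\Theta(u)\,du .
\]
Now $\omega_\Omega\le2|\Omega|$, and $\omega_\Omega(u/r)\to0$ for each $u$
because translation is continuous in $L^1$. By dominated convergence, the
right side tends to zero. $\Box$

\section{Size of the Plunge Region}

For a domain with $C^1$ boundary, inequality~\ref{eqn:count} bounds the
error in terms of the length $\ell(\partial\Omega)$ of the boundary. Two
lemmas are needed. The first is a standard estimate of $\omega_\Omega$, and
the second allows any window to be exchanged for a smooth one.

\begin{lemma}
If $\Omega$ is a bounded domain with $C^1$ boundary, then
$\omega_\Omega(u)\le|u|\,\ell(\partial\Omega)$.
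\label{lem:boundary}
\end{lemma}
\noindent{\sc Proof:} Let $\gamma$ parametrize the finitely many boundary
curves by arc length. If exactly one of $z$ and $z+u$ lies in $\Omega$, the
segment joining them meets $\partial\Omega$. So $z$ is in the image of the
map $(s,t)\mapsto\gamma(s)-tu$, where $0\le s\le\ell(\partial\Omega)$ and
$0\le t\le1$. The Jacobian of this map has modulus at most $|u|$, so its
image has area at most $|u|\,\ell(\partial\Omega)$. $\Box$

\medskip
When two windows are in use, a subscript on $n$ shows which one is meant.

\begin{lemma}
Let $\phi$ and $g$ be windows of norm one with
$2\|\phi-g\|\le\epsilon<\lambda$. For every $\Omega$ of finite area,
\[
n_g(\lambda+\epsilon,\Omega)\le n_\phi(\lambda,\Omega)
\le n_g(\lambda-\epsilon,\Omega).
\]
\label{lem:window}
\end{lemma}
\noindent{\sc Proof:} Let $\|f\|=1$. By proposition~\ref{prop:basic}, the
norms of ${\cal S}_\phi f$ and ${\cal S}_gf$ in $L^2(\Omega)$ are at most
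one, and they differ by at most $\|{\cal S}_{\phi-g}f\|=\|\phi-g\|$. Their
squares therefore differ by at most $\epsilon$. By the minimax principle,
$n_\phi(\lambda,\Omega)$ is the largest dimension of a subspace whose unit
vectors all satisfy $\int_\Omega|{\cal S}_\phi f|^2\ge\lambda$, and likewise
for $g$. Both inequalities follow. $\Box$

\begin{theorem}
Let $\phi\in L^2({\bf R})$ have norm one and let $0<\lambda<1$. There is a
constant $K=K(\phi,\lambda)$ such that
\[
\bigl|\,n(\lambda,\Omega)-|\Omega|\,\bigr|\le K\,\ell(\partial\Omega)
\]
for all bounded domains $\Omega$ with $C^1$ boundary. In particular, if
$\lambda<\mu<1$, then ${\cal C}_{\Omega_r}$ has at most $Cr$ eigenvalues in
$[\lambda,\mu]$, with $C$ independent of $r$.
\label{thm:plunge}
\end{theorem}
\noindent{\sc Proof:} Let $\delta=\min(\lambda,1-\lambda)$, and choose
$g\in C_c^\infty({\bf R})$ of norm one with $\|\phi-g\|\le\delta/4$. The
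function ${\cal S}_gg(\tau,\sigma)$ is bounded and vanishes for large
$|\tau|$. Two integrations by parts show that it is ${\cal O}(\sigma^{-2})$
uniformly in $\tau$. Hence
\[
M=\int|u|\,|{\cal S}_gg(u)|^2\,du<\infty .
\]
The levels $\lambda\pm\delta/2$ lie in $[\delta/2,1-\delta/2]$, so
inequality~\ref{eqn:count} for the window $g$ and lemma~\ref{lem:boundary}
give
\[
\bigl|\,n_g(\lambda\pm\delta/2,\Omega)-|\Omega|\,\bigr|
\le\frac{2M}{\delta}\,\ell(\partial\Omega).
\]
Lemma~\ref{lem:window} with $\epsilon=\delta/2$ proves the first assertion,
with $K=2M/\delta$. For the second, fix $\nu\in(\mu,1)$. The number of
eigenvalues in $[\lambda,\mu]$ is at most
\[
n(\lambda,\Omega_r)-n(\nu,\Omega_r)
\le\bigl(K(\phi,\lambda)+K(\phi,\nu)\bigr)\,\ell(\partial\Omega)\,r .
\qquad\Box
\]

We add three remarks on the scope of these arguments.
\begin{itemize}

\item In \cite[Theorem 2]{RT} the bound $Cr$ is stated for windows with
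$\int_{|u|>R}\Theta={\cal O}(R^{-p})$ for some $p>0$, and is deduced from the
estimate $\sum\lambda_k(1-\lambda_k)={\cal O}(r)$. That estimate can fail
under this hypothesis. Since $1-\lambda_k=\int_{\Omega^c}p_k$,
proposition~\ref{prop:partition} gives
\begin{equation}
\sum_k\lambda_k(1-\lambda_k)=\int_{\Omega^c}m(z)\,dz
=\frac12\int\omega_\Omega(u)\,\Theta(u)\,du .
\label{eqn:defect}
\end{equation}
For $\phi=\chi_{[0,1]}$ one has
$\Theta(\tau,\sigma)=\sin^2(\pi\sigma(1-|\tau|))/(\pi\sigma)^2$ when
$|\tau|\le1$, and $\Theta=0$ otherwise. The hypothesis holds with $p=1$, but
$\int|u|\,\Theta(u)\,du=\infty$. If $\Omega$ is the unit disc, then
$\omega_{\Omega_r}(u)/r\to4|u|$, and Fatou's lemma shows that the
eigenvalues of ${\cal C}_{\Omega_r}$ satisfy
$r^{-1}\sum\lambda_k(1-\lambda_k)\to\infty$. By theorem~\ref{thm:plunge},
the conclusion drawn in \cite{RT} is nevertheless correct.

\item Inequality~\ref{eqn:count} also bounds $\|A-\chi_\Omega\|_1$. If $A_r$
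denotes the function $A$ belonging to $\Omega_r$, the proof of
theorem~\ref{thm:main} therefore shows that $A_r(r\,\cdot)\to\chi_\Omega$ in
$L^1$. Summing instead over the $\lceil|\Omega_r|\rceil$ largest eigenvalues
changes $A_r$ by $|\lceil|\Omega_r|\rceil-n(\lambda,\Omega_r)|=o(r^2)$ in
$L^1$ norm. This recovers the convergence theorem for accumulated
spectrograms \cite[Theorem 1.3]{AGR}.

\item The proof of theorem~\ref{thm:main} applies to signals on ${\bf R}^d$,
with $r^{2d}$ in place of $r^2$.

\end{itemize}

The closest earlier work is that of Abreu, Gr\"ochenig and Romero
\cite{AGR}. They introduced the accumulated spectrogram, of which $A$ is a
variant, and they use the identities of proposition~\ref{prop:partition}. By
equation~\ref{eqn:defect}, the bound on $n(\lambda,\Omega)$ in
inequality~\ref{eqn:count} is their Lemma 3.3 with an extra factor of two,
so the novelty lies in its derivation. In \cite{AGR}, and in the sharper
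results of Abreu, Pereira and Romero \cite{APR}, the eigenvalues are
controlled first, through the two traces, and the spectrograms afterwards.
Lemma~\ref{lem:markov} controls the spectrograms directly, and the count is
a consequence. The trace argument remains the one in current use; see for
example Faure \cite{Faure}.

The function $m$ is the covariant symbol of Berezin \cite{Berezin}. Applying
Jensen's inequality to the weights $p_k(z)$, once in $k$ and once in $z$,
gives the Berezin--Lieb inequalities \cite{Berezin,Lieb}. These provide
another route to limit theorems of this type, taken recently by Camper and
Guan \cite{CG}. That route estimates convex functions of the eigenvalues and
needs a further step to reach the counting function. Estimating a dimension
by integrating a sum of squares of orthonormal functions is also a familiar
device, used for instance by Nitzan and Olevskii \cite{NO} for Landau's
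density theorems. Our passage to the limit is the usual proof for an
approximate identity. Schroth \cite{Schroth} shows, in the setting of
locally compact groups, that the asymptotic translation invariance on which
it rests is necessary.

The first assertion of theorem~\ref{thm:plunge} is proved in
\cite[Proposition 3.4]{AGR} for windows with
$\int|u|\,\Theta(u)\,du<\infty$ and compact sets of finite perimeter. Our
treatment of the smooth window $g$ follows theirs. The added step is
lemma~\ref{lem:window}, an instance of Weyl's perturbation inequality, which
removes the condition on the window. For well localized windows, finer
information about the plunge region can be found in \cite{DFN,MR,Oldfield}.

\end{document}
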